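\documentclass[twocolumn,aps,prl,amsmath,amssymb,floatfix]{revtex4-1}

\usepackage{bm}
\usepackage{braket}

\begin{document}
\title{Imaging every plane of a three-dimensional lattice of fermionic atoms at arbitrary filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a fluorescence protocol that reads all $L$ planes of an optical lattice in one experimental run, at any filling. Microwave pulses in a field gradient make the planes bright one at a time, and all planes share one cooling stage. For independent emitters, we prove that a pinned site is misread with probability at most $e^{-N/N_0}$, where $N$ is the number of photons detected per atom. The constant $N_0$ depends on $L$ only through the leakage from the dark planes, whose microwave part is bounded uniformly in $L$. We also prove that, under uniform illumination, focal stacks and phase-engineered point spread functions need $N$ of order $L^2$ whatever the reconstruction algorithm, and that every measurement of the collected light needs $N$ of order $L$. For 40 planes of $^{40}$K with a 527-nm period, a numerical aperture of 0.8 and an estimated 3\% leakage, 900 photons per atom suffice for 99.9\% reconstruction fidelity. An ideal focal stack needs more than $1.3\times10^4$. These results are theoretical, and the pinning of the atoms is assumed.
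\end{abstract}
\maketitle

Quantum gas microscopes record a lattice gas atom by atom, and have become a principal probe of the two-dimensional Fermi-Hubbard model \cite{Gross}. Several central questions about this model are three-dimensional (3D). Antiferromagnetic long-range order at finite temperature, for example, needs coupling between planes, and the transition has been observed by Bragg scattering \cite{Shao}. Snapshots of a whole 3D lattice would show domain walls and the surroundings of single holes, which a structure factor does not.

Edge \emph{et al.}\ reached into the bulk with one of the first fermion microscopes \cite{Edge,Cheuk,Others}. They selected one plane spectroscopically, discarded the others, and imaged the sparsely filled remainder with 94(2)\% fidelity. Single-plane imaging has since benefited from better algorithms \cite{Algorithms}, and a recent fermion microscope reports 99.82(2)\% reconstruction fidelity and 98.40(3)\% pinning fidelity for dilute samples \cite{Villela}. Progress in depth has been slower. Two planes can be read by controlling their relative brightness \cite{Preiss,Hartke} or by pulling them apart \cite{Koepsell}. Focal stacks \cite{Nelson,Eliasson} and a helical point spread function (PSF) \cite{Legrand} locate atoms in more planes, but at large spacing or low filling. To our knowledge, no thick, densely filled lattice with Hubbard-regime spacing has been resolved site by site.

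In this Article we give a protocol for that task, with an error bound that holds for every occupation pattern [Eq.~(\ref{eq:main})]. We then show that no refinement of focal stacks, phase masks or image processing can match its scaling under uniform illumination [Eqs.~(\ref{eq:camera}) and (\ref{eq:any})]. The closest earlier method is that of Hartke \emph{et al.}\ \cite{Hartke}, who keep one of two layers dark at a node of the imaging light. Our protocol combines known ingredients: gradient addressing \cite{Schrader,Edge}, state-selective fluorescence with hyperfine shelving \cite{Shelving}, saturated flashes \cite{Flash}, and the interleaving of slices used in magnetic resonance imaging \cite{Crooks}. We report no experiment or simulation, and the numbers below are evaluations of closed formulas.

We take our parameters from Ref.~\onlinecite{Edge}. The lattice is cubic with period $a=526.8$\,nm. The objective has numerical aperture $\sin\vartheta=0.8$, and the measured PSF has a full width at half maximum (FWHM) of $0.60\,\mu$m, against a diffraction limit of $0.5\,\mu$m. Microwaves couple $\ket{\rm off}=\ket{F=7/2,m_F=-7/2}$ to $\ket{\rm on}=\ket{9/2,-9/2}$, and a gradient of 105\,G/cm separates the resonances of adjacent planes by $\Delta\nu=14$\,kHz. After parity projection, each site holds at most one atom.

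An exposure consists of $R$ identical cycles. Each cycle begins with the gradient off, while all atoms are cooled and prepared in $\ket{\rm off}$. The gradient is then switched on, and three steps are applied for each plane $l=1,\dots,L$ in turn. (i) A microwave $\pi$ pulse transfers plane $l$ to $\ket{\rm on}$. (ii) A horizontal $\sigma^-$ flash, directed along the bias field, saturates the closed D$_2$ transition from $\ket{\rm on}$ to $\ket{F'=11/2,-11/2}$ at $\lambda=766.7$\,nm. The fluorescence is added to a frame focused on plane $l$. (iii) D$_1$ light, which is filtered from the camera, pumps all bright atoms back to $F=7/2$. No atom is removed on purpose, and each atom fluoresces for one flash per cycle however many planes there are.

Selection must remain clean when the light from all other planes is added up. We use a square $\pi$ pulse of length $T=n/\Delta\nu$ with integer $n$. Placing a neighbor near a zero of the Rabi line shape is a familiar device \cite{Piltz}, and on a ladder of resonances it works for all planes at once. An atom $d$ planes from the target has detuning $y\Delta\nu$, where we allow any site-dependent error $|y-d|\le\chi<1/2$. Its transfer probability is
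\begin{equation}
P(y)=\frac{\sin^2\big(\tfrac{\pi}{2}\sqrt{1+4n^2y^2}\,\big)}{1+4n^2y^2}.
\end{equation}
For $d\ne0$, the argument of the sine exceeds $\pi n|y|$ by at most $\pi/(8n|y|)$, and $\pi n|y|$ lies within $\pi n\chi$ of a multiple of $\pi$. Hence
$$\sqrt{P(y)}\le\frac{\pi\chi}{2|y|}+\frac{\pi}{16n^2y^2}.$$
We insert $|y|\ge|d|(1-\chi)$ and apply the triangle inequality in $\ell^2$, with $\sum_{d\ne0}d^{-2}=\pi^2/3$ and $\sum_{d\ne0}d^{-4}=\pi^4/45$. The worst-case transfer probabilities of all other planes then sum to at most
\begin{equation}
\varepsilon_{\rm mw}=\left[\frac{\pi^2\chi}{2\sqrt3\,(1-\chi)}+\frac{\pi^3}{16\sqrt{45}\,n^2(1-\chi)^2}\right]^2,
\label{eq:leak}
\end{equation}
for any $L$. In the target plane, with $t=4n^2y^2$, we have $P\ge(1-\pi^2t^2/16)/(1+t)\ge1-t\ge1-4n^2\chi^2$. For $n=2$ and $\chi=0.02$, the pulse lasts $143\,\mu$s at a Rabi frequency of $2\pi\times3.5$\,kHz, transfers at least 99.3\% of the target atoms, and has $\varepsilon_{\rm mw}<1.8\%$.

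The flash sets a second contribution to the leakage. At saturation parameter $s=20$, a bright atom scatters six photons in $0.33\,\mu$s. Atoms in $\ket{\rm off}$ are detuned by $\Delta\gtrsim2\pi\times1.24$\,GHz from both the flash and the fluorescence, so the dark planes are nearly transparent. With linewidth $\Gamma=2\pi\times6.03$\,MHz and relative line strength $11/27$, we estimate that a flash disturbs a dark atom with probability
$$\zeta\approx6(1+s)\tfrac{11}{27}(\Gamma/2\Delta)^2\approx3\times10^{-4}.$$
We count every such atom as fully bright. The total leakage is then $\varepsilon=\varepsilon_{\rm mw}+(L-1)\zeta$, or 3\% for $L=40$. An atom can miss its own flash because of a faulty transfer or an earlier disturbance in the same cycle, so it is bright with probability at least $p=(1-4n^2\chi^2)(1-\varepsilon)>0.96$.

We now state the model in which the error bound is proved. Each frame is binned into square cells $i\in\mathbb Z^2$, one per lattice site. During a flash, an atom at in-plane site $j$, displaced by $d$ planes from the target, adds independent Poisson counts of mean $m\xi h_d(i-j)$ to the cells. Here $m\le1$ is the mean number of photons detected from a fully bright atom, and $N=Rm$. The binned PSFs satisfy $h_d\ge0$ and $\sum_ih_d(i)\le1$, with equality for $d=0$. Nothing else is assumed about the defocused PSFs. Given the occupation and all earlier cycles, the brightnesses $\xi\in[0,1]$ of different atoms are independent. Their means obey $\bar\xi\ge p$ in the target plane and $\bar\xi\le P_d$ elsewhere, with $\sum_{d\ne0}P_d\le\varepsilon$. Stray light adds Poisson counts of known mean $mb$ to each cell.

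Reconstruction uses one convolution and one threshold per plane. Let $c$ be the convolution inverse of $h_0$, so that $\sum_ic_ih_0(i-j)=\delta_{j0}$, and define
$$C_1=\sum_i|c_i|,\quad C_2=\sum_ic_i^2,\quad C_\infty=\max_i|c_i|.$$
From the counts $Y_i$ accumulated in the frame of its plane, we declare site $0$ occupied if
\begin{equation}
S=\frac1N\sum_ic_i(Y_i-bN)>\frac{p+\varepsilon}{2}.
\end{equation}
Other sites are treated by translation. Our main result is that, whenever $g=p-\varepsilon C_1$ is positive, the error probability of every site in every occupation pattern satisfies
\begin{equation}
P_{\rm err}\le e^{-N/N_0},\qquad N_0=\frac{8V}{g^2}+\frac{4C_\infty}{3g},
\label{eq:main}
\end{equation}
where $V=(1+b+4\varepsilon)C_2+2(1-p)$.

The proof follows Bernstein's method \cite{BLM}. Let $X$ be the contribution of one cycle to $NS$, and take a real $\theta$ with $|\theta|C_\infty\le1/2$. With $f(t)=e^t-1-t\ge0$, the inequality $q!\ge2\cdot3^{q-2}$ for $q\ge2$ gives
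\begin{equation}
\varphi\equiv\sum_if(\theta c_i)\le\frac{\theta^2C_2}{2(1-|\theta|C_\infty/3)}.
\label{eq:phi}
\end{equation}
We also use $f(t)\le t^2$ for $t\le1$, and $(e^t-1)^2\le3f(t)$ for $t\le1/2$. The latter holds because $3f(t)-(e^t-1)^2$ has derivative $(e^t-1)(3-2e^t)$, vanishes at $0$, and is positive at $1/2$.

The mean $\langle e^{\theta X}\rangle$ factorizes over the sources. Stray light contributes $e^{mb\varphi}$. By convexity in $\xi$, an atom contributes at most $1+\bar\xi(e^{mu}-1)$, where $u=\theta w+v$ and
$$w=\sum_ih_d(i-j)c_i,\qquad v=\sum_ih_d(i-j)f(\theta c_i).$$
Since $\sum_ic_i=1$, the positive and negative parts of $c$ have total weights $C_\pm=(C_1\pm1)/2$. Summing over the sites of any one plane therefore gives $\sum_jv\le\varphi$ and $\sum_j(\pm w)_+\le C_\pm$, where $(\cdot)_+$ denotes the positive part.

There are three kinds of atom. In the target plane, an atom at $j\ne0$ has $w=0$, so its factor is at most $e^{mv}$. An atom at $j=0$ has $w=1$, and for $\theta<0$ its factor is at most
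\begin{align*}
e^{mv}(1-p+pe^{m\theta})&=e^{m(v+\theta)}\big[1+(1-p)(e^{m|\theta|}-1)\big]\\
&\le e^{m[v+p\theta+(1-p)\theta^2]}.
\end{align*}
For an atom in another plane, $mu\le e^{1/2}-1<1$, and the Cauchy-Schwarz inequality gives $u^2\le\sum_ih_d(i-j)(e^{\theta c_i}-1)^2\le3v$. The logarithm of its factor is thus at most
$$\bar\xi(mu+m^2u^2)\le mP_d[(\theta w)_++4v].$$
For all sites other than the one being read, these bounds on the logarithm are nonnegative, so we may sum them over empty sites as well. With Eq.~(\ref{eq:phi}), we obtain
\begin{equation}
\ln\langle e^{\theta X}\rangle\le m\left[\theta S_*+\frac{\theta^2V}{2(1-|\theta|C_\infty/3)}\right].
\label{eq:mgf}
\end{equation}
Here $S_*=\varepsilon C_+$ for an empty site and $\theta>0$, while $S_*=p-\varepsilon C_-$ for an occupied site and $\theta<0$.

In both cases the threshold lies at a distance $\gamma=g/2$ from $S_*$. We choose $|\theta|=\gamma/(V+\gamma C_\infty/3)$. This is allowed because $\gamma\le1/2$ and $V\ge C_\infty^2\ge C_\infty$, where $C_\infty\ge1$ follows from $\sum_ic_ih_0(i)=1$. Applying Eq.~(\ref{eq:mgf}) to the $R$ cycles in succession, and then Markov's inequality, gives
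$$P_{\rm err}\le\exp\left[-\frac{N\gamma^2}{2(V+\gamma C_\infty/3)}\right],$$
which is Eq.~(\ref{eq:main}). Because Eq.~(\ref{eq:mgf}) holds for every pattern and every history, other atoms may hop or disappear between flashes. Equation~(\ref{eq:main}) still bounds the probability that a site keeps its own occupation and is misread.

\begin{table}[b]
\caption{Reconstruction constants for a Gaussian PSF. The norms and $N_0$ are rounded up, and $b=0.05$. The pairs $(\varepsilon,p)$ in the last three rows are $(0,1)$, $(0.03,0.96)$ and $(0.051,0.92)$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcc}
FWHM & $0.60\,\mu$m & $0.50\,\mu$m\\
\hline
$\alpha$ & 0.6968 & 0.7850\\
$\beta$ & 0.2993 & 0.2146\\
$C_1$ & 6.34 & 3.08\\
$C_2$ & 7.83 & 3.33\\
$C_\infty$ & 2.53 & 1.76\\
$N_0$, isolated plane & 70 & 31\\
$N_0$, $L=40$, $\chi=0.02$ & 130 & 45\\
$N_0$, $L=40$, $\chi=0.04$ & 230 & 63
\end{tabular}
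\end{ruledtabular}
\end{table}

To evaluate $N_0$, we model the focused PSF as a Gaussian, for which $h_0$ and $c$ factorize along the two axes. Along one axis, let $\beta$ be the total weight of the two cells adjacent to the center. Let $\alpha$ be the central weight minus the weight of all cells beyond those two. The Fourier series of this kernel is at least $\alpha+\beta\cos q$. Using the Neumann series for $C_1$, Parseval's identity for $C_2$, and Fourier inversion for $C_\infty$, we find
$$C_1\le\frac1{(\alpha-\beta)^2},\quad C_2\le\frac{\alpha^2}{(\alpha^2-\beta^2)^3},\quad C_\infty\le\frac1{\alpha^2-\beta^2}.$$
We take $b=0.05$, which corresponds to the one background photon per 192-nm pixel and 160 signal photons per atom of Ref.~\onlinecite{Edge}. Table~\ref{tab} lists the results. For $L=40$ and $\chi=0.02$, an error below $10^{-3}$ is guaranteed by $N=900$ at the measured width, and by $N=320$ at the diffraction-limited width. Each is less than twice what the same bound requires for one isolated plane.

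We next compare with methods in which all atoms fluoresce equally and simultaneously, as in Refs.~\onlinecite{Nelson,Eliasson,Legrand}. We grant them scalar optics without aberrations, a perfect camera, no stray light, and unlimited computation. The light may be divided among any predetermined set of frames, each with its own focus and an arbitrary phase mask in the pupil. We take the planes to be laterally unbounded and assume $2a(1-\cos\vartheta)\le\lambda$, which holds here. If such a method reads every site of every pattern with error at most $\delta<1/4$, then
\begin{equation}
N\ge\frac{4(1-\mu)\lambda}{\pi a}\,L(L-1)\ln\frac1{4\delta}.
\label{eq:camera}
\end{equation}
Here $\mu=\sum_{\bm G\ne0}\int|A(\bm q)A(\bm q+\bm G)|\,d^2q$ is assumed to be below one, $\bm G$ runs over the in-plane reciprocal lattice, and $A$ is the pupil amplitude, with $\int|A|^2d^2q=1$. Phase masks do not change $\mu$.

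To prove Eq.~(\ref{eq:camera}), we compare a filled lattice with one that has a single hole. Two Poisson images with intensities $I_1$ and $I_0$ have Bhattacharyya overlap $e^{-D/2}$, where $D=\int(\sqrt{I_1}-\sqrt{I_0})^2$. If a test errs with probability at most $\delta$ under both hypotheses, the Cauchy-Schwarz inequality on its two decision regions bounds this overlap by $2\sqrt\delta$. Therefore
\begin{equation}
D\ge\ln\frac{1}{4\delta}.
\label{eq:test}
\end{equation}

We first show that a mask cannot keep many planes sharp. Put $k=2\pi/\lambda$ and $\bm k=(\bm q,\sqrt{k^2-q^2})$. The PSF of plane $l$ is $H_l(\bm r)=|E(\bm r,la)|^2$, where
$$E(\bm R)=\frac1{2\pi}\int A(\bm q)e^{i\bm k\cdot\bm R}\,d^2q.$$
We use the convolution argument behind sharp Strichartz inequalities \cite{Foschi}; related paraxial limits on depth of field appear in Ref.~\onlinecite{Levin}. By Plancherel's theorem, $\int|E|^4d^3R=(2\pi)^{-1}\int|F|^2d^3K$, with
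$$F(\bm K)=\int A(\bm q)A(\bm q')\,\delta^3(\bm K-\bm k-\bm k')\,d^2q\,d^2q'.$$
The surface measure $d\sigma$ of a sphere of radius $k$ has self-convolution $2\pi k^2/K$ for $K\le2k$. Since $d^2q=(k_z/k)\,d\sigma$ and $k_zk_z'\le K^2/4$, it follows that
$$\int\delta^3(\bm K-\bm k-\bm k')\,d^2q\,d^2q'\le\frac{\pi K}{2}\le\pi k.$$
The Cauchy-Schwarz inequality now gives $\int|F|^2d^3K\le\pi k$, so $\int|E|^4d^3R\le k/2$. The axial spectrum of $E^2$ lies in an interval of length $2k(1-\cos\vartheta)\le2\pi/a$. By the sampling theorem, the integral of $|E|^4$ along $z$ equals $a$ times its sum over the planes $z\in a\mathbb Z$. Thus, for every mask,
\begin{equation}
\sum_la^2\int H_l^2\,d^2r\le\frac{\pi a}{\lambda}.
\label{eq:sharp}
\end{equation}

The light of the other planes cannot be removed either. Poisson summation gives $a^2\sum_jH_l(\bm r-aj)\ge1-\mu$ for each filled plane. In a frame that receives $N'$ photons per atom, the lattice with a hole in plane $l$ therefore has $I_0\ge N'(L-1)(1-\mu)/a^2$, while $I_1-I_0=N'H_l$. This frame contributes to $D$ at most
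$$\int\frac{(I_1-I_0)^2}{4I_0}\,d^2r\le\frac{N'a^2\int H_l^2\,d^2r}{4(L-1)(1-\mu)}.$$
We sum over frames and average over $l$ using Eq.~(\ref{eq:sharp}). Some plane then has $D\le N\pi a/[4(1-\mu)\lambda L(L-1)]$, and Eq.~(\ref{eq:test}) yields Eq.~(\ref{eq:camera}).

For our geometry, only the four shortest $\bm G$ contribute to $\mu$. Each gives an overlap of less than 3.3\% of the pupil area. For an isotropic emitter, $|A|^2\propto1/k_z$ is at most $4/3$ of its mean, so $\mu<0.18$. At $L=40$ and $\delta=10^{-3}$, Eq.~(\ref{eq:camera}) requires $N>1.3\times10^4$. This is more than 14 times the sufficient number found above with the measured PSF width, and more than 40 times that with the diffraction-limited width. The pattern responsible, a hole in a Mott insulator, is one that a Hubbard experiment must resolve.

Even an arbitrary quantum measurement of uniformly excited fluorescence has a cost that grows with $L$. Take planes of $W\times W$ sites with periodic boundaries, so that the pupil admits $\rho W^2$ scalar modes, with $\rho\to\pi(a\sin\vartheta/\lambda)^2\approx0.95$ for large $W$. In the Poisson model of weak incoherent sources \cite{Tsang}, an error of at most $\delta$ for every site and pattern requires
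\begin{equation}
N\ge4\left(\frac L\rho-1\right)\ln\frac1{4\delta}.
\label{eq:any}
\end{equation}

To see this, assume $\Lambda=L/\rho>1$, and let $\ket{\psi_J}$ be the normalized mode fed by site $J$. The light from the filled lattice is determined by the intensity operator $NQ$, with $Q=\sum_J\ket{\psi_J}\bra{\psi_J}$, and such operators add for independent sources. The $LW^2$ numbers $\bra{\psi_J}Q^{-1}\ket{\psi_J}$, with the inverse taken on the range of $Q$, sum to ${\rm rank}\,Q\le\rho W^2$. One of them, belonging to a mode $\psi$, is therefore at most $1/\Lambda$. By the Cauchy-Schwarz inequality, $Q-\Lambda\ket\psi\bra\psi\ge0$. The light with and without that atom can thus be made from a common background by adding a Poisson number of photons in mode $\psi$, of mean $\Lambda N$ or $(\Lambda-1)N$. No measurement does better than an observer who is told this number. For that observer $D=N(\sqrt\Lambda-\sqrt{\Lambda-1})^2\le N/[4(\Lambda-1)]$, and Eq.~(\ref{eq:test}) gives Eq.~(\ref{eq:any}). In our example the requirement is $N>900$, nearly three times what selection needs at the diffraction-limited width. Neither lower bound covers spatially structured illumination, such as a light sheet.

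The sequence can fit within the 10-ms period of pulsed cooling used in Ref.~\onlinecite{Edge}. Allowing $10\,\mu$s for steps (ii) and (iii), 40 planes take 6.1\,ms, which leaves room for its 3.5-ms cooling pulse. Its 7\% detection efficiency includes a 50\% chopper that we do not need, so six scattered photons give $m=0.84$. Collecting 320 or 900 photons from every atom in the volume then takes 3.8\,s or 11\,s. Cooling and repumping scatter further photons, which are not counted in $N$.

Several technical demands go beyond that apparatus. Frames must be recorded by photon counting at 6.5\,kHz while the focus is swept, for example by remote focusing \cite{Botcherby}. The gradient must be switched every cycle, and the bias field must be horizontal. The source-free field $B_0e^{\kappa z}(\cos\kappa x,0,\sin\kappa x)$ has exactly flat resonance surfaces. For $B_0=40$\,G and $\kappa B_0=105$\,G/cm, its departure from a linear ladder over 40 planes takes up about $0.013$ of the allowance $\chi$. This leaves roughly 0.04\,mG for drift and differential light shifts at $\chi=0.02$, and 0.15\,mG at $\chi=0.04$.

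Two physical matters lie outside our proofs. First, the independent-emitter model neglects interference \cite{Weitenberg} and photon exchange between bright atoms. We chose a saturated flash to keep these effects small; its steady-state elastic fraction is $1/(1+s)\approx5\%$. Second, we have not derived a pinning lifetime. The flash exerts radiation pressure and populates antitrapped $4P$ states \cite{Cheuk}. Dividing it into four pulses a quarter of a trap period apart cancels the mean kick and squeezing to first order in an isotropic harmonic well, but the remaining heating must be measured. If the 67-s lifetime of Ref.~\onlinecite{Edge} carried over, the two exposures above would unpin 6\% and 15\% of the atoms. We therefore claim no improvement on the best measured total fidelity for a single plane.

In summary, interleaved microwave selection extends site-resolved imaging from one plane to a whole 3D lattice, with a proven bound on the reconstruction error at any filling. While the leakage is small, the number of detected photons needed per atom is essentially independent of the thickness. Under uniform illumination it must grow quadratically for focal stacks and phase masks, and at least linearly for any measurement. An implementation would give access to correlations between planes in individual snapshots of the 3D Hubbard model.

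\end{document}
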